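# The Whole PDF of Passive Scalar Differences in a Large-Scale Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the probability distribution function (PDF) of the difference of a pumped passive scalar between two points in the convective interval of a smooth Kraichnan flow. Molecular diffusion is retained, the dimension $d$ is arbitrary, and the answer is proved with an error estimate. For $d\ge3$ it differs from the formula of Kolokolov, Lebedev and Stepanov: it depends on the pumping length, and at small separations it has two successive exponential tails. Both tails persist in isotropic renewing flows with a finite correlation time.

## Introduction

We study a passive scalar $\theta$ which is pumped at a scale $L$, stirred by an incompressible flow that is smooth at this scale, and smoothed by diffusion at a scale $r_{\rm dif}\ll L$. Our main object is the difference $\Delta\theta=\theta(\mathbf r)-\theta(\mathbf 0)$ for $r_{\rm dif}\ll r\le L$. The problem contains the logarithms
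$$a=\ln(L/r),\qquad b=\ln(r/r_{\rm dif}),\qquad N=a+b=\ln {\rm Pe}.$$

Batchelor [1] and Kraichnan [2] showed that the variances of $\theta$ and $\Delta\theta$ are proportional to $N$ and $b$. A Gaussian core and exponential tails of the PDF were found in [3,4]. Calculations based on the largest stretching exponent [5] give the correct single-point tail only for $d=2$, and the slope for any $d$ is due to Bernard, Gawędzki and Kupiainen [6]. Recent rigorous work on this regime, such as [7], concerns the spectrum.

Kolokolov, Lebedev and Stepanov (KLS) [8] proposed the whole PDFs of $\theta$ and $\Delta\theta$ for all $d$, replacing diffusion by spatial smearing. In their answer, the PDF of $\Delta\theta$ is the single-point PDF with $b$ substituted for $N$ and the pumping rate doubled. It therefore does not depend on $L$. The closest later work is that of Balkovsky and Fouxon [9]. They included diffusion and general temporal statistics, and obtained the single-point PDF for $d=2,3$ in the saddle-point approximation. For $d=3$ they found a change of regime, at which two dimensions of the relevant blobs become equal. We know of no corresponding treatment of the differences.

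Here we determine the logarithm of the PDF of $\Delta\theta$ for values up to any fixed multiple of $N$, with an error $O(N^{1/3})$. It is given by a finite-dimensional convex minimum, which we evaluate in closed form for $d=2,3$. The KLS formula is confirmed for $d=2$ and fails for every $d\ge3$. Moreover, the difference cannot be reduced to the single-point problem by substituting logarithms, because both $b$ and $N$ enter. The single-point PDF comes out as a special case, in closed form for all $d$. For $d\le3$ only the proof is new in that case.

Section I reduces the problem to a Brownian motion and introduces the variational problem. Section II bounds the generating function from above. Section III gives the matching lower bound and the explicit formulas. Flows with a finite correlation time are treated in the Appendix.

## I. General Relations

As in [8], the velocity is linear in the coordinates, so that
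$$\partial_t\theta+(\hat\sigma\mathbf r)\cdot\nabla\theta-\kappa\nabla^2\theta=\phi \tag{1.1}$$
in the Stratonovich sense. The strain and the pumping are independent, centered and Gaussian:
$$\langle\sigma_{\alpha\beta}(t)\sigma_{\mu\nu}(t')\rangle=D\left[(d+1)\delta_{\alpha\mu}\delta_{\beta\nu}-\delta_{\alpha\nu}\delta_{\beta\mu}-\delta_{\alpha\beta}\delta_{\mu\nu}\right]\delta(t-t'),\tag{1.2}$$
$$\langle\phi(t,\mathbf r)\phi(t',\mathbf r')\rangle=P_2\,f(|\mathbf r-\mathbf r'|/L)\,\delta(t-t').\tag{1.3}$$
Here $f$ is a twice differentiable isotropic correlation function with $f(0)=1$ and $|f(\rho)|\le C\rho^{-\gamma}$ for some $0<\gamma<1$. For $d\ge4$ we also assume $f\ge0$. For $d=2,3$ the function $f$ may change sign.

We measure time in units of $1/Dd$ and length in units of $r_{\rm dif}=\sqrt{4\kappa/Dd}$, and put
$$X=\sqrt{Dd/2P_2}\;\Delta\theta .\tag{1.4}$$
In the single-point problem we put $X=\sqrt{Dd/P_2}\,\theta$, $a=0$ and $b=N$. The letter $C$ denotes constants independent of $a$, $b$ and $X$.

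### A. Statistics at a Fixed Strain

Let $t$ run into the past, and let $\partial_t\hat W=\hat\sigma\hat W$, $\hat W(0)=1$. Reversing time does not change the law of $\hat\sigma$. The steady scalar is the integral of the pumping along backward trajectories, averaged over the molecular noise. Two such trajectories, started a distance $\mathbf r$ apart, are separated by $\mathbf R=\hat W\mathbf r$ plus a centered Gaussian vector with covariance
$$\hat Q(t)=\int_0^t{\rm d}t'\,\hat W(t)\hat W^{-1}(t')\left[\hat W(t)\hat W^{-1}(t')\right]^T .$$
At a fixed strain, $X$ is therefore Gaussian, and its PDF is
$$\mathcal P(X)=\left\langle\frac{e^{-X^2/2V}}{\sqrt{2\pi V}}\right\rangle,\qquad V=\int_0^\infty U\,{\rm d}t,\tag{1.5}$$
$$U=\int{\rm d}m(\mathbf k)\left[1-\cos(\mathbf k\cdot\mathbf R/L)\right]e^{-\mathbf k\cdot\hat Q\mathbf k/2L^2}.$$
Here $m$ is the spectral probability measure of $f$. In the single-point problem the square bracket is replaced by $1$.

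We need three inequalities:
$$0\le U\le1-f(R/L)\le\min(2,\,CR^2/L^2),\tag{1.6}$$
$$U\le C\left(L^2/\|\hat Q\|\right)^{\gamma/2},\tag{1.7}$$
$$U\ge1-|f(R/L)|-C\,{\rm Tr}\,\hat Q/L^2.\tag{1.8}$$
The first and third follow from $1-u\le e^{-u}\le1$ and the finite second moment of $m$. For the second, note that $U\le2\langle f(|\boldsymbol\eta|/L)\rangle$, where $\boldsymbol\eta$ is Gaussian with covariance $\hat Q$. We bound $|\boldsymbol\eta|$ below by its component along the largest axis and use $\gamma<1$. In the single-point problem, (1.6) is replaced by $0\le U\le1$.

### B. Triangular Variables

We direct the first axis along $\mathbf r$ and use the parametrization of [8], $\hat W=\hat O\hat T$. Here $\hat O$ is orthogonal and $\hat T$ is upper triangular with $T_{ii}=e^{x_i}$. Then $R/L=e^{x_1-a}$ exactly.

The dynamics of $\hat T$ is known, and can be checked as follows. By (1.2), the Itô correction in the equation for $\hat W$ vanishes. Write ${\rm d}\hat T={\rm d}\hat A\,\hat T$ in the Itô sense, with $\hat A$ upper triangular. Differentiating $\hat W^T\hat W=\hat T^T\hat T$ gives
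$${\rm d}\hat A+{\rm d}\hat A^T+{\rm d}\hat A^T{\rm d}\hat A=\hat O^T(\hat\sigma+\hat\sigma^T)\hat O\,{\rm d}t+\frac{(d+2)(d-1)}{d}\,{\rm d}t .$$
By isotropy, the noise on the right has the same law as $\hat\sigma+\hat\sigma^T$. Thus the $A_{ij}$ with $i<j$ are independent Brownian motions of variance $2t$, independent of the diagonal. The diagonal noise has covariance $(\delta_{ij}-1/d)t$. The matrix ${\rm d}\hat A^T{\rm d}\hat A$ is diagonal, with entries $[2(i-1)+(d-1)/d]\,{\rm d}t$.

It follows that $x(t)$ is a standard Brownian motion in the hyperplane $\Pi=\{\sum x_i=0\}$, with drift
$$\lambda_i=\frac{d+1-2i}{2},\qquad|\lambda|^2=\frac{d(d^2-1)}{12}.\tag{1.9}$$

Put $\hat T(t,t')=\hat T(t)\hat T^{-1}(t')$. The matrix $\hat O^T\hat Q\hat O$ equals $\int_0^t\hat T(t,t')\hat T^T(t,t')\,{\rm d}t'$. Its diagonal entries give
$$\|\hat Q(t)\|\ge\int_0^t e^{2[x_i(t)-x_i(t')]}\,{\rm d}t'\qquad\text{for every }i.\tag{1.10}$$

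For a bound in the other direction, let $G_i(t)$ be the mean of the $i$th diagonal entry at a fixed path $x$. Variation of constants gives
$$T_{ij}(t,t')=\delta_{ij}e^{x_i(t)-x_i(t')}+\sum_{k>i}\int_{t'}^te^{x_i(t)-x_i(t'')}T_{kj}(t'',t')\,{\rm d}A_{ik}(t'').$$
The Itô isometry then yields
$$G_i(t)=\int_0^te^{2[x_i(t)-x_i(t')]}\Big[1+2\sum_{k>i}G_k(t')\Big]{\rm d}t'.\tag{1.11}$$
Iterated integrals of this type are familiar from Brownian polymers and from their connection with triangular matrices [10].

### C. Variational Problem

The following picture motivates the definitions. Variance accumulates after $x_1$ has reached $a$, and stops accumulating when some $x_i$ has risen by $N$ above an earlier value. Let $y$ be the displacement before accumulation starts, and $z$ the displacement during it. We define
$$\mathcal C(a,N)=\{(y,z)\in\Pi\times\Pi:\ y_1\ge a,\ \ y_i+z_i\le N,\ \ z_i\le N\ \text{ for all }i\}.\tag{1.12}$$
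The constraints $z_i\le N$ are an effect of diffusion, which prevents a blob from shrinking below $r_{\rm dif}$. With $y_i^+=\max(y_i,0)$, the last two sets of constraints read $h_i\equiv y_i^++z_i\le N$.

If the two stages last $t$ and $\tau$, their action is
$$\frac{|y-\lambda t|^2}{2t}+\frac{|z-\lambda\tau|^2}{2\tau}+\frac{X^2}{2\tau}.\tag{1.13}$$
It is least at $t=|y|/|\lambda|$ and $\tau=\sqrt{|z|^2+X^2}/|\lambda|$. This leads to the function
$$I(X)=\min_{(y,z)\in\mathcal C(a,N)}\left\{|\lambda|\left(|y|+\sqrt{|z|^2+X^2}\right)-\lambda\cdot(y+z)\right\}.\tag{1.14}$$
It is even and convex, and its slope is at most $|\lambda|$. For $|q|\le|\lambda|$ its Legendre transform is
$$\Lambda(q)=\max_{\mathcal C(a,N)}\left\{\lambda\cdot(y+z)-|\lambda||y|-\mu|z|\right\},\qquad\mu=\sqrt{|\lambda|^2-q^2}.\tag{1.15}$$

We shall use two properties of this problem.

**(i) Stability.** On $\mathcal C(a,N)$ we have $|y|,|z|\le CN$, since $z$ and $y+z$ are bounded above and have zero sum. For $0\le a\le N$ the set is nonempty, as it contains $(a\lambda/\lambda_1,0)$. Hoffman's lemma [11] states that the distance to a nonempty polyhedron is at most a constant times the violation of its defining inequalities, with a constant depending only on their matrix. Hence replacing $(a,N)$ by $(a-\delta,N+\delta)$ changes $I$ and $\Lambda$ by at most $C\delta$. The same holds for $(a+\delta,N-\delta)$ if $b\ge2\delta$.

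**(ii) Ordering.** If $X\ne0$ and $0\le a<N$, some minimizer of (1.14) satisfies
$$a=y_1\ge\dots\ge y_d,\qquad N=h_1\ge\dots\ge h_d.\tag{1.16}$$

To see this, take any minimizer, arrange $y$ and $h$ in decreasing order, and redefine $z=h-y^+$. The constraints are preserved. The quantity $\lambda\cdot(y+z)=\lambda\cdot h+\lambda\cdot\min(y,0)$ does not decrease. The norm $|z|$ does not increase. Indeed, after a common permutation has ordered $y$, each exchange of a misordered pair $h_i,h_j$ replaces $z$ by a convex combination of $z$ and its transposition.

If now $y_1>a$, replace $(y,z)$ by $(\epsilon y,\,z+(1-\epsilon)y)$ with $\epsilon=a/y_1$. No $h_i$ increases, and by the triangle inequality neither does the expression in (1.14). We then order $h$ again. Finally, $h_1<N$ is impossible: $z$ would be a critical point of $|\lambda|\sqrt{|z|^2+X^2}-\lambda\cdot z$, and there is none for $X\ne0$.

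## II. Generating Function

In this section we bound
$$\mathcal Z(q)=\langle e^{qX}\rangle=\langle e^{sV}\rangle,\qquad s=q^2/2,\qquad|q|<|\lambda|.$$

### A. Absence of Bound States

If $f$ changes sign, $U$ can exceed $1$ near $R\sim L$. We must show that trajectories gain nothing by lingering there. Let $\beta=(d-1)/d$ be the variance rate of $x_1$, and consider the operator
$$\hat H=-\frac\beta2\,\partial_x^2+s f(e^x).$$

We claim that $\hat H\ge0$. This is obvious for $f\ge0$. For $d=2,3$ put
$$g(x)=e^{-(d-1)x}\int_0^{e^x}f(\rho)\rho^{d-2}\,{\rm d}\rho,\qquad g'=f-(d-1)g.$$
The function $f$ is a mixture of $J_0(k\rho)$ for $d=2$, and of $\sin(k\rho)/k\rho$ for $d=3$. Since $\int_0^uJ_0\ge0$ for all $u\ge0$ [12], and $\int_0^u\sin\ge0$, we have $g\ge0$. Also $g\le1/(d-1)$, because $f\le1$. The number $c=2s/\beta$ is less than $d^2(d+1)/12$, which is at most $(d-1)^2$ for $d=2,3$. Integration by parts gives
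$$\int\left(\psi'^2+cf\psi^2\right){\rm d}x=\int\left[(\psi'-cg\psi)^2+cg\,(d-1-cg)\,\psi^2\right]{\rm d}x\ge0,$$
which proves the claim.

Next we use the exponential weights of Davies [13]. For real $k$, the real part of the quadratic form of $e^{kx}\hat He^{-kx}$ is at least $-\beta k^2/2$. Hence $e^{kx}e^{-\tau\hat H}e^{-kx}$ has norm at most $e^{\beta k^2\tau/2}$ in $L^2$.

At $\tau=1$, the kernel of this operator is bounded by $e^{s+\beta k^2/2}$ times a shifted Gaussian density. Its $L^2$ norm in either variable is thus at most $Ce^{\beta k^2/2}$. For $\tau\ge2$ we split off one unit of time at each end and obtain
$$e^{k(x-x')}e^{-\tau\hat H}(x,x')\le Ce^{\beta k^2\tau/2}.$$
We choose $k=(x-x')/\beta\tau$ and divide by the free kernel. The Feynman–Kac formula then gives, for a Brownian bridge with arbitrary endpoints,
$$\left\langle\exp\left[-s\int_0^\tau f(e^{x_1-a})\,{\rm d}t\right]\right\rangle_{\rm bridge}\le C\sqrt{1+\tau}.\tag{2.1}$$
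For $\tau<2$ this bound is trivial. The law of a bridge does not depend on the drift.

### B. Sum over Histories

Put $\ell(t)=(2/\gamma)\ln(2+t)$. We call a time $t\ge1$ *active* if
$$x_1(t)\ge a-\ell(t)\qquad\text{and}\qquad\|\hat Q(t)\|\le L^2e^{2\ell(t)}.$$
At all other times $t\ge1$, (1.6) and (1.7) give $U\le C(2+t)^{-2}$. The active times are almost surely bounded, by (1.10) and $x_1(t)/t\to\lambda_1>0$.

Let $[j,j+1)$ and $[n,n+1)$ be the first and last unit intervals that contain active times. If there are none, or if $j=n$, then $V\le C$. Otherwise put
$$y=x(j)-x(1),\quad t=j-1,\qquad z=x(n)-x(j+1),\quad\tau=n-j-1 .$$
By (1.6),
$$V\le C+\tau-\int_{j+1}^nf(e^{x_1-a})\,{\rm d}t'.\tag{2.2}$$

Let $\Omega$ be the sum of the oscillations of $x$ over $[0,1]$, $[j,j+1]$ and $[n,n+1]$, and let $\delta=\ell(n+1)+\Omega$. The first active time gives $y_1\ge a-\delta$. At an active time in $[n,n+1)$ we apply (1.10) twice. Restricting the integral to $[0,1]$ gives $y_i+z_i\le N+\delta$. Restricting it to $[j,j+1]$ gives $z_i\le N+\delta$. Therefore
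$$(y,z)\in\mathcal C(a-\delta,N+\delta).\tag{2.3}$$
In the single-point problem we drop the condition on $x_1$, always take $j=1$, and omit the integral in (2.2). Then $y=0$, and (2.3) again holds.

We now bound $\mathcal Z$ by a sum over fixed pairs $j<n$, keeping only (2.2) and (2.3) in each term. Condition on $y$, $z$ and the increments of $x$ inside the three unit intervals. On $[j+1,n]$ the process $x_1$ is then a bridge, so (2.1) gives
$$\mathcal Z(q)\le C+C\sum_{t,\tau\ge0}\sqrt{1+\tau}\;e^{s\tau}\,{\rm Prob}\{(y,z)\in\mathcal C(a-\delta,N+\delta)\}.\tag{2.4}$$

For fixed $j,n$, the Gaussian pair $(y,z)$ is independent of $\Omega$, and $\Omega$ has all exponential moments. The Gaussian measure of a closed convex set is at most the exponential of minus the least action on it. On the set (2.3), the inequality between arithmetic and geometric means and property (i) give
$$\begin{aligned}
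\frac{|y-\lambda t|^2}{2t}+\frac{|z-\lambda\tau|^2}{2\tau}-s\tau
&\ge\Big(1-\frac1N\Big)\big(|\lambda||y|+\mu|z|\big)-\lambda\cdot(y+z)+\frac{\mu^2(t+\tau)}{2N}\\
&\ge-\Lambda(q)-C(1+\delta)+\frac{\mu^2(t+\tau)}{2N}.
\end{aligned}$$
A segment of zero duration has zero displacement and is simply omitted.

The average of $e^{C\delta}$ is bounded by a power of $t+\tau+2$. If $|q|\le(1-1/N)|\lambda|$, then $\mu^2\ge|\lambda|^2/N$, and the remaining sum is at most $N^C$. Since $\Lambda\ge0$, we arrive at
$$\ln\mathcal Z(q)\le\Lambda(q)+C\ln N,\qquad|q|\le(1-1/N)|\lambda|.\tag{2.5}$$

## III. Calculation of the PDF

Fix any $M$, and let $N\to\infty$ with
$$1\le|X|\le MN,\qquad N^{1/2}\le b\le N.\tag{3.1}$$
The constants may now depend on $M$. By symmetry we take $X>0$.

### A. Upper and Lower Bounds

For $X\ge1$ and $0\le q\le|\lambda|$, the function $V^{-1/2}e^{-(X-qV)^2/2V}$ is bounded, as one sees by treating $qV\le X/2$ and $qV>X/2$ separately. Thus (1.5) implies $\mathcal P(X)\le Ce^{-qX}\mathcal Z(q)$. Let $q_0$ be a slope of $I$ at $X$, so that $I(X)=q_0X-\Lambda(q_0)$. We take $q=(1-1/N)q_0$ and use $\Lambda(q)\le\Lambda(q_0)$. Then (2.5) gives
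$$\ln\mathcal P(X)\le-I(X)+C\ln N.\tag{3.2}$$

The upper bound used only the diagonal of $\hat T$. For the lower bound we must show that the off-diagonal entries are harmless. This is where the ordering (1.16) is needed.

Put $w=N^{1/3}$ and $\delta=(2d+1)w$. Take an ordered minimizer $(y,z)$ for the parameters $(a+\delta,N-\delta)$, with the optimal durations $t,\tau$ in (1.13). We have $t+\tau\le CN$. Also $\tau\to\infty$, because $z_1=b-2\delta$.

Let $x^0$ be the path that moves uniformly by $y$ during the time $t$, and then uniformly by $z$ during the time $\tau$. Let $\mathcal A$ be the event that $|x-x^0|\le w$ throughout. The Cameron–Martin formula and Jensen's inequality bound its probability by the action factor times the probability of a centered tube. The latter is at least $C^{-1}e^{-C(t+\tau)/w^2}$, so
$$\ln{\rm Prob}(\mathcal A)\ge-\frac{|y-\lambda t|^2}{2t}-\frac{|z-\lambda\tau|^2}{2\tau}-Cw.\tag{3.3}$$

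Define $\zeta_i$ as the path $x_i^0$ reflected at zero. For $0\le u\le1$,
$$\zeta_i(ut)=uy_i^+,\qquad\zeta_i(t+u\tau)=\left[(1-u)y_i^++uh_i\right]^+ .$$
Each difference $\zeta_i-x_i^0$ is nondecreasing in time. By (1.16),
$$N-\delta\ge\zeta_1\ge\dots\ge\zeta_d\ge0$$
at all times. On $\mathcal A$, the exponential in (1.11) between times $t''<t'$ is therefore at most $e^{4w+2[\zeta_i(t')-\zeta_i(t'')]}$. Induction downward from $i=d$ gives
$$G_i(t')\le N^C\exp\left[2\zeta_i(t')+4(d+1-i)w\right].\tag{3.4}$$

Hence the conditional mean of ${\rm Tr}\,\hat Q/L^2$ is at most $N^Ce^{-2w}$. During the second stage we also have $x_1-a\ge w$, so that $|f(R/L)|\le Ce^{-\gamma w}$. By (1.8) and Markov's inequality, $V\ge\tau-1$ with conditional probability at least $1/2$ on $\mathcal A$.

This event has probability at least $e^{-CN}$. On the other hand, (2.5) gives ${\rm Prob}(V>N^2)\le e^{-N^2/C}$ for large $N$. Restricting (1.5) to $\mathcal A$ and to $\tau-1\le V\le N^2$, we obtain
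$$\mathcal P(X)\ge\frac{1}{CN}\,{\rm Prob}(\mathcal A)\,e^{-X^2/2(\tau-1)}.$$
Since $X\le|\lambda|\tau$, replacing $\tau-1$ by $\tau$ costs only a constant factor. Combining this with (3.3), property (i) and (3.2), we obtain our main result:
$$\boxed{\ \ln\mathcal P(X)=-I(X)+O(N^{1/3})\ }\tag{3.5}$$
uniformly in the range (3.1), for every $d\ge2$, with $I$ given by (1.14).

Integrating $e^{qX}\mathcal P(X)$ over a unit interval near its maximum shows that (2.5) is sharp as well. For each fixed $|q|<|\lambda|$ we have $\ln\mathcal Z(q)=\Lambda(q)+O(N^{1/3})$.

### B. Explicit Expressions

At fixed $y$, the conditions for the convex minimum (1.14) are
$$z_i=\min\{N-y_i^+,\ \tau(\lambda_i+c)\},\qquad|\lambda|\tau=\sqrt{|z|^2+X^2},\tag{3.6}$$
where $c$ is fixed by $\sum z_i=0$. Suppose that the first $k$ components are stopped at a common value $n$, while the others are free. Then
$$z_i=-\frac{kn}{d-k}+\tau\Big(\lambda_i+\frac k2\Big)\qquad\text{for }i>k.$$
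The second stage contributes
$$I_k(X;n)=q_k^2\tau-\frac{kdn}2,\qquad q_k\tau=\sqrt{X^2+\frac{kd\,n^2}{d-k}},\qquad q_k^2=\frac{k(k^2-1)}{12}+\frac{kd(d-k)}4.\tag{3.7}$$
In particular, $q_1^2=d(d-1)/4$ and $q_{d-1}=|\lambda|$.

**Single point.** Here $y=0$ by (1.16), and (3.6) gives
$$I=I_k(X;N)\quad\text{for}\quad\frac{2dN}{(d-k)(d-k+1)}\le\tau\le\frac{2dN}{(d-k)(d-k-1)},\tag{3.8}$$
where $k=1,\dots,d-1$ and the last interval is unbounded. There are thus $d-2$ changes of regime. At each of them one more stretching exponent joins the largest. For $d=3$ this is the mechanism found in [9].

**Differences in any dimension.** The first stage costs $|\lambda||y|-\lambda\cdot y\ge0$, and the constraints imply $z_1\le b$. Hence $I\ge I_1(X;b)$. Equality holds as long as the corresponding $z$ is admissible together with $y=a\lambda/\lambda_1$, that is, as long as $y_2^++z_2\le N$. This gives
$$I=\frac d2\left[\sqrt{b^2+\frac{d-1}{d}X^2}-b\right]\qquad\text{if}\quad(d-2)\sqrt{b^2+\frac{d-1}dX^2}\le2a+db.\tag{3.9}$$
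For $d=2$ the condition always holds. For $b\ll N$ there is a wide interval $b\ll|X|\ll N$ in which the tail is exponential with slope $q_1$. For $|X|\gg N$, on the other hand, (1.14) gives
$$I=|\lambda||X|-\Lambda(|\lambda|)+O(N^2/|X|).$$
The first slope is the one obtained from the largest stretching exponent alone, and the second is that of [6,8]. Their ratio is $\sqrt{3/(d+1)}$.

**Differences in three dimensions.** The constraints imply $z_1\le b$ and $z_2\le N$. Any $z$ satisfying these two, with $z_3\le N$, is admissible together with $y=(a,0,-a)$, which costs nothing. Beyond the range of (3.9), the solution of (3.6) is $z=(b,N,-N-b)$. The complete answer is
$$I(X)=\begin{cases}\dfrac32\left[\sqrt{b^2+\dfrac23X^2}-b\right],&X^2\le6N(N+b),\\[3mm]\sqrt{4(N^2+Nb+b^2)+2X^2}-N-2b,&X^2\ge6N(N+b).\end{cases}\tag{3.10}$$

At the junction $I=3N$, whatever the separation. The first derivative is continuous there, while the second jumps by the factor $(N^2+Nb+b^2)/b^2$. In the original units, the two tails have slopes $\frac32\sqrt{D/P_2}$ and $\sqrt{3D/P_2}$.

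**Comparison.** In our notation, the formula of [8] is
$$I_{\rm KLS}=\sqrt{\left[d(d+1)b/6\right]^2+|\lambda|^2X^2}-d(d+1)b/6.\tag{3.11}$$
It coincides with (3.9) for $d=2$. For $d\ge3$ it has the correct Gaussian core and final slope. However, its $X^4$ term is off by the factor $3/(d+1)$, and it has neither the intermediate tail nor the dependence on $L$. For $d=3$ we have $I_{\rm KLS}-I\to N$ as $|X|/N\to\infty$. Thus (3.11) underestimates the far tail by one power of the Péclet number.

The discrepancy arises because [8] neglects displacements transverse to the drift $\lambda$, whose typical size is $\sqrt N$. For $d\ge3$ the boundary $x_1=N$ is oblique to the drift. At $|X|\sim N$, the optimal history then has a transverse displacement of order $N$.

## Conclusion

We have found the PDF of scalar differences in the smooth Kraichnan flow to exponential accuracy, with diffusion retained. The answer is (3.5), with the explicit form (3.10) in three dimensions.

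The two tails have a simple origin. By the time a pair of particles has separated to the distance $L$, the largest stretching exponent leads the second by an amount proportional to $\ln(L/r)$. A moderately large difference requires only that the largest exponent be held back. A very large one requires so much time that the second exponent also reaches the pumping scale, and it too must then be held back.

The results concern the linear velocity field and the range (3.1). We have not determined the pre-exponential factors, which may matter at realistic Péclet numbers. Sign-changing pumping correlations in $d\ge4$ are covered whenever the operator $\hat H$ of Section II A is nonnegative, but we have not proved this for all of them.

## Appendix: Renewing Flows

Let the strain be renewed at intervals $t_c$, and replace $Dd$ by $1/t_c$ in the units. On successive intervals, $\hat\sigma$ is an independent copy of a bounded traceless matrix process whose law is invariant under orthogonal conjugation. We observe the scalar at a renewal time. We assume that $f\ge0$ and that $\hat W(1)$ is not almost surely orthogonal.

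By isotropy, $x(n)$ is a random walk with bounded independent steps. For $\nu\in\Pi$ put
$$\Phi(\nu)=\ln\left\langle e^{(\nu-\lambda)\cdot x(1)}\right\rangle,$$
with $\lambda$ still defined by (1.9). Harish-Chandra's theorem [14] states that the average of $e^{(\nu-\lambda)\cdot x(\hat W\hat O)}$ over rotations $\hat O$ is invariant under permutations of the $\nu_i$. Hence $\Phi$ is symmetric.

It is also strictly convex. Otherwise $p\cdot x(1)$ would be deterministic for some nonzero $p\in\Pi$, and by symmetry for all $p$. Symmetry would then force $x(1)=0$, and isotropy would make $\hat W(1)$ orthogonal. Consequently $s_c=-\Phi(0)>0$, and the mean step $\bar v=\nabla\Phi(\lambda)$ has strictly decreasing components. The Cramér function of the walk is $S(v)=\Phi^*(v)-\lambda\cdot v$, where the Legendre transform $\Phi^*$ is symmetric and $\Phi^*\ge\Phi^*(0)=s_c$.

We claim that if $a/N\to\alpha\in[0,1)$ and $X/N\to\xi\ne0$, then
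$$-\frac1N\ln\mathcal P(X)\to J(\xi)=\min_{\mathcal C(\alpha,1),\ t\ge0,\ \tau>0}\left\{tS(y/t)+\tau S(z/\tau)+\frac{\xi^2}{2\tau}\right\}.\tag{A1}$$
The proof requires the following changes.

*Variational problem.* The minimum exists because $tS(y/t)\ge s_ct-C$. The function $J$ is convex in $\xi$ and in the two parameters of $\mathcal C$, and it is finite nearby, hence continuous. For $q^2<2s_c$ its Legendre transform is concave and finite in those parameters, hence also continuous. This replaces property (i). The choice $y=\alpha\bar v/\bar v_1$, $z=0$ shows that $J\le\sqrt{2s_c}\,|\xi|$, which bounds the slopes of $J$.

In (ii), the rearrangement uses only convexity and symmetry. The triangle inequality is replaced by the subadditivity of $tS(y/t)$, with the duration $(1-\epsilon)t$ transferred to the second stage as well. Finally $h_1=1$, because $\tau S(z/\tau)+\xi^2/2\tau$ has infimum zero and no unconstrained minimum.

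*Upper bound.* Now $U\le1$, so (2.1) is not needed, and $\Omega$ is bounded. The Gaussian estimate is replaced by Cramér's bound [15]: for sums of independent steps, the probability of a compact convex set is at most the exponential of minus the least action on it.

For $s<s_c$, each term of (2.4) is at most $\exp[C(N+\delta)-(s_c-s)(t+\tau)]$. Only polynomially many terms, those with $t+\tau=O(N)$, therefore matter, and for them $\delta=O(\ln N)$. This gives (2.5) with an error $o(N)$. In deriving (3.2) we take $q=(1-\epsilon)q_0$ and let $\epsilon\to0$ last.

*Lower bound.* Take $w=\epsilon N$. Mogulskii's theorem [15] states that a tube of this width around a rescaled path has probability at least $e^{-o(N)}$ times the exponential of minus its action. This replaces (3.3).

Let $u_i(n)$ be the norm of the $i$th row of $\hat T(n,n')$. Since the one-step matrices are bounded,
$$u_i(n)\le e^{x_i(n)-x_i(n')}+C\sum_{j=n'}^{n-1}\sum_{k>i}e^{x_i(n)-x_i(j+1)}u_k(j).$$
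The induction leading to (3.4) now gives the same bound on ${\rm Tr}\,\hat Q$ without averaging. Noninteger times change it only by bounded factors. The rest of Section III A is unchanged, and letting $\epsilon\to0$ proves (A1).

*The two tails.* The bound $\Phi^*\ge s_c$ gives $J=\sqrt{2s_c}\,|\xi|+O(1)$ at large $|\xi|$. For the intermediate tail, let $e$ be the projection of the first basis vector on $\Pi$. By symmetry, $\Phi(\lambda+pe)$ vanishes at $p=0$ and at $p=-d$. Denote its minimum by $-q_*^2/2$, attained at $p_*\in(-d,0)$.

We have $\tau S(z/\tau)\ge p_*z_1+\tau q_*^2/2$ and $z_1\le1-\alpha$, which bounds $J$ from below. For a bound from above, take
$$y=\alpha\bar v/\bar v_1,\qquad\tau=|\xi|/q_*,\qquad z=\tau\nabla\Phi(\lambda+p_*e).$$
Here $z_1=0$, and $y_i^+\le\bar v_2^+/\bar v_1<1$ for $i\ge2$. The choice is therefore admissible for $|\xi|\le\xi_0$, with $\xi_0>0$ independent of $\alpha$. Thus
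$$q_*|\xi|-d(1-\alpha)\le J(\xi)\le q_*|\xi|,\qquad|\xi|\le\xi_0.\tag{A2}$$
For $d\ge3$ the line $\lambda+pe$ misses the origin, so strict convexity gives $q_*<\sqrt{2s_c}$. In every such flow, differences at $b\ll N$ therefore have two distinct exponential tails. Their slopes depend on the flow through $\Phi$.

## References

1. G. K. Batchelor, J. Fluid Mech. **5**, 113 (1959).
2. R. H. Kraichnan, Phys. Fluids **11**, 945 (1968); J. Fluid Mech. **64**, 737 (1974).
3. B. I. Shraiman and E. D. Siggia, Phys. Rev. E **49**, 2912 (1994).
4. M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **51**, 5609 (1995).
5. M. Chertkov, A. Gamba and I. Kolokolov, Phys. Lett. A **192**, 435 (1994).
6. D. Bernard, K. Gawędzki and A. Kupiainen, J. Stat. Phys. **90**, 519 (1998).
7. J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Comm. Pure Appl. Math. **75**, 1237 (2022); K. L. Liss and J. C. Mattingly, arXiv:2603.08904.
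8. I. Kolokolov, V. Lebedev and M. Stepanov, *Notes about Passive Scalar in Large-Scale Velocity Field*, arXiv:chao-dyn/9810019.
9. E. Balkovsky and A. Fouxon, Phys. Rev. E **60**, 4164 (1999), arXiv:chao-dyn/9905020.
10. N. O'Connell and M. Yor, Stochastic Process. Appl. **96**, 285 (2001); P. Biane, P. Bougerol and N. O'Connell, Duke Math. J. **130**, 127 (2005).
11. A. J. Hoffman, J. Res. Natl. Bur. Stand. **49**, 263 (1952).
12. R. G. Cooke, J. London Math. Soc. **12**, 180 (1937).
13. E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989).
14. S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984), Ch. IV, Theorem 4.3.
15. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Secs. 2.2 and 5.1.
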